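# Stable twisted patchwork quilts and a multicritical point in untruncated thermal convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted patchwork quilts on a square lattice are shown to be stable states of the full Boussinesq equations with stress-free plates, for every Prandtl number $\sigma\le1$. They emerge from a multicritical point, known in closed form, which lies 0.36% above the onset of convection in an unbounded layer. For $1/3\le\sigma\le1$, stability zones of straight stripes, skewed stripes, steady twisted quilts and standing time-periodic twisted quilts meet at this point. For $\sigma\le1/2$ there is a zone in which every steady flow of the cell is unstable, and an attractor carries twisted quilts whose two perpendicular sets of stripes exchange dominance forever. The proofs use neither Galerkin truncation nor numerical integration.

PACS numbers: 47.54.+r, 47.20.Ky, 47.20.Bp

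---

Convection in a layer heated from below begins with stripes. Near onset, the other steady superpositions of stripes with one common wavenumber are unstable [1]. Patterns with a handedness therefore need a further mechanism. Roberts, Swift and Wagner [2] obtained one such pattern, the *twisted patchwork quilt*, on a hexagonal lattice when the primary instability is oscillatory. In an ordinary fluid that instability is stationary. Das, Kumar and Ganesh [3] nevertheless found twisted quilts on a square lattice, by integrating a twelve-mode truncation that extends a model of standing asymmetric squares [4]. Their computations suggested that four stability zones meet at a multicritical point.

Related square patterns appear in later models and simulations [5,6]. The closest work on the untruncated problem is that of Podvigina and Ashwin [7]. They reduced the resonant $1:\sqrt2$ mode interaction on a square lattice to a centre manifold, classified its steady states and travelling waves, and found heteroclinic networks, which they compared with simulations. We know of no proof that the Boussinesq equations have a stable twisted quilt.

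In this work we give such a proof, for explicit ranges of the Prandtl number and for all small disturbances with the period of the cell. We choose a square cell in which wave vectors with squared lengths in the ratio $13:16$ become unstable together. There are then no cubic resonances, and the intensities of the stripes obey Lotka–Volterra equations, as they do in rotating convection [8]. Vertical vorticity turns one set of stripes into a predator of another. The importance of this vorticity between stress-free plates is due to Siggia and Zippelius [9] and to Busse and Bolton [10]. Amplitude equations containing it are known numerically to have time-dependent solutions near onset [11].

We consider the layer $0<x_3<\pi$ and write $s=1/\sigma$. With $R$ equal to the Rayleigh number divided by $\pi^4$, the equations are

$$
\begin{aligned}
s(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)&=-\nabla\varpi+\nabla^2\mathbf v+\theta\,\mathbf e_3,\qquad \nabla\cdot\mathbf v=0,\\
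\partial_t\theta+\mathbf v\cdot\nabla\theta&=\nabla^2\theta+Rv_3 .
\end{aligned}\tag{1}
$$

On the plates $v_3=\theta=0$ and $\partial_3\mathbf v_H=0$, where $\mathbf v_H$ is the horizontal velocity. The fields have period $2\pi/k$ in $x_1$ and $x_2$, and the mean of $\mathbf v_H$ is zero. We use the scalar product given by the mean of $s\,\bar{\mathbf v}\cdot\mathbf v'+R^{-1}\bar\theta\theta'$. In it the linear operator is self-adjoint and advection conserves the norm.

For a horizontal wave vector $\mathbf k_j$ put $K_j=|\mathbf k_j|^2$ and $D_j=1+K_j$. The mode

$$
(\mathbf v_H,v_3,\theta)=\Big(\frac{\mathrm i\mathbf k_j}{K_j}\cos x_3,\ \sin x_3,\ \frac{R}{D_j}\sin x_3\Big)e^{\mathrm i\mathbf k_j\cdot\mathbf x}\tag{2}
$$

is neutral at $R=R_j=D_j^3/K_j$, where its squared norm is $(1+s)R/2D_j^2$. To first order in $R-R_j$, its growth rate is $D_j(R-R_j)/[(1+s)R_j]$.

Let $R_{13}(k)$ and $R_{16}(k)$ be the thresholds for $K_j=13k^2$ and $K_j=16k^2$. These two curves cross, with slopes of opposite signs, at

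$$
k_*^2=\frac{\rho-1}{16-13\rho}=0.034648,\qquad R_*=\frac{(1+13k_*^2)^3}{13k_*^2}=6.77428,\qquad \rho=\Big(\frac{16}{13}\Big)^{1/3}.\tag{3}
$$

This is our multicritical point. The side of the cell is $10.74$ depths, and $R_*$ is $1.0036$ times the critical value $27/4$. Neither 14 nor 15 is a sum of two squares, so at (3) all modes decay except those with the following wave vectors and their negatives.

| intensity | $a_1$ | $a_2$ | $a_3$ | $a_4$ | $b_1$ | $b_2$ |
|---|---|---|---|---|---|---|
| $\mathbf k_j/k$ | $(3,2)$ | $(-2,3)$ | $(3,-2)$ | $(2,3)$ | $(4,0)$ | $(0,4)$ |

We describe the nearby part of the $(k,R)$ plane by

$$
\varepsilon=R-R_{16}>0,\qquad m=\rho\,\frac{R-R_{13}}{R-R_{16}} .
$$

An interval of $m$ is thus a wedge with its tip at (3).

We now reduce (1) to six complex amplitudes $A_j$. Rescaling the horizontal coordinates and velocities fixes the domain, and the centre manifold theorem applies [12,13]. It gives a locally attracting invariant manifold, with any prescribed finite smoothness in the amplitudes and parameters. This manifold respects the symmetries and contains every solution that stays small for all times. A small compact set that is asymptotically stable within it is asymptotically stable for (1).

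Reflection in the midplane makes the reduced equations odd. Translation invariance restricts their cubic terms, because a nonzero sum of two critical wave vectors determines the pair. Indeed, in units of $k^2$ its squared length belongs to

- $\{2,16,26,36,50,52\}$ for two short vectors,
- $\{32,64\}$ for two long vectors,
- $\{5,13,45,53\}$ for one of each.

Two vectors of a given equal length are determined by their nonzero sum. Two distinct mixed pairs with the same sum would make the first two lists intersect. Hence only the cubic terms $A_i|A_j|^2$ occur:

$$
2(1+s)\frac{R_*}{D_i^2}\dot A_i=A_i\Big[\frac{2(R-R_i)}{D_i}-\sum_j\Gamma_{ij}|A_j|^2\Big]+O\big(\varepsilon^2|A|+\varepsilon|A|^3+|A|^5\big).\tag{4}
$$

To find $\Gamma_{ij}$, take two modes (2) at the point (3), with $\mathbf n=\mathbf k_i+\mathbf k_j\neq0$. Put

$$
y=|\mathbf n|^2,\quad Y=y+4,\quad d=\mathbf k_i\cdot\mathbf k_j,\quad \hat d=\frac d{K_iK_j},\quad \Omega=\mathbf e_3\cdot(\mathbf k_i\times\mathbf k_j).
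$$

We omit the factor $e^{\mathrm i\mathbf n\cdot\mathbf x}$. Advection of mode $j$ by mode $i$ has vertical and horizontal components

$$
\tfrac12\Big(1-\frac d{K_i}\Big)\sin2x_3,\qquad \frac{\mathrm i\mathbf k_j}{2K_j}\Big[\Big(1-\frac d{K_i}\Big)\cos2x_3-1-\frac d{K_i}\Big].
$$

Its thermal component is $R/D_j$ times the vertical one. After adding the terms with $i$ and $j$ exchanged, the steady linear response is

$$
v_3=W\sin2x_3,\quad \theta=\Theta\sin2x_3,\quad \mathbf v_H=\frac{2\mathrm iW\mathbf n}{y}\cos2x_3+\mathrm i(\mathbf e_3\times\mathbf n)(V_0+V_2\cos2x_3),
$$

with

$$
W=-\frac{R\bar t+sYf}{Y^3/y-R},\quad \Theta=\frac{R(W-\bar t)}Y,\quad V_0=\frac{s\Omega(K_i-K_j)}{2y^2K_iK_j},\quad V_2=-\frac yYV_0 .\tag{5}
$$

Here $\bar t$ is the average of $t_i=(1-d/K_j)/D_i$ and $t_j=(1-d/K_i)/D_j$, and

$$
f=1-\frac d2\Big(\frac1{K_i}+\frac1{K_j}\Big)+\frac{2\Omega^2}{yK_iK_j}.
$$

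The terms $V_0,V_2$ carry vertical vorticity. They are nonzero for nonparallel stripes of different wavelengths.

The response advects, and is advected by, the mode $-\mathbf k_j$. Four times the scalar product of the resulting force with mode $i$ is

$$
\begin{aligned}
E(\mathbf k_i,\mathbf k_j)={}&t_i\Theta-\frac R{D_iD_j}\Big[\frac{K_i-K_j}yW+\Omega(2V_0-V_2)\Big]\\
&+s\Big[f_iW+\Big(\frac1{K_i}-1\Big)\Omega(2V_0-V_2)+2\hat d\,\Omega(2V_0+V_2)\Big],\\
f_i={}&\Big(1-\frac d{K_j}\Big)\Big(1+\frac{2(K_i+d)}{yK_i}\Big)-(1+\hat d)\frac{K_i-K_j}y .
\end{aligned}\tag{6}
$$

The pair $(\mathbf k_j,\mathbf k_j)$ drives no response. The pair $(\mathbf k_j,-\mathbf k_j)$ drives only the mean temperature $-(R/2D_j)\sin2x_3$, which adds $R/D_iD_j$ to $\Gamma_{ij}$. Therefore

$$
\Gamma_{ii}=\frac R{D_i^2},\qquad \Gamma_{ij}=\frac R{D_iD_j}-E(\mathbf k_i,\mathbf k_j)-E(\mathbf k_i,-\mathbf k_j)\quad(i\ne j).\tag{7}
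$$

For equal wavenumbers (6) simplifies to

$$
E=-\Big(1-\frac d{K_i}\Big)^2\frac{\Gamma_{ii}}Y\Big[1+\frac{\Gamma_{ii}(D_i+sY)^2}{Y^3/y-R}\Big].
$$

As a check, perpendicular stripes with $K_i=1/2$ and $R=27/4$ give $\Gamma_{ij}/\Gamma_{ii}=(673+72s+120s^2)/473$. Eliminating the damped modes from the model of [3] gives the same ratio.

For a short $\mathbf k_i$ and a long $\mathbf k_j$ we have $R/D_iD_j=3.0048$, and (6) takes the following values.

| $d/k^2$ | $E(\mathbf k_i,\mathbf k_j)$ | $E(\mathbf k_j,\mathbf k_i)$ |
|---|---|---|
| $-12$ | $-2.4685+3.0054s+1.9897s^2$ | $-2.4580-3.4376s-3.0297s^2$ |
| $12$ | $-0.0249+0.0155s-0.0665s^2$ | $-0.0055-0.0303s+0.0334s^2$ |
| $-8$ | $-1.7163+0.7223s-0.1474s^2$ | $-1.6730-1.4110s-1.0184s^2$ |
| $8$ | $-0.1364+0.0245s-0.2176s^2$ | $-0.0912-0.1277s+0.0133s^2$ |

Put $\hat\varepsilon=2\varepsilon/(1+16k^2)$. Define the intensities $a_j,b_j$ as the values of $|A|^2/\hat\varepsilon$, and use the time $\hat\varepsilon t/(1+s)$. For fixed $m$, the rescaled system (4) differs from its cubic part by $O(\varepsilon)$ in $C^1$ on bounded sets. The cubic part gives

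$$
g\,a_j'=a_jF_{a_j},\qquad G\,b_j'=b_jF_{b_j},\qquad
\mathbf F=\begin{pmatrix}m\\m\\m\\m\\1\\1\end{pmatrix}-
\begin{pmatrix}
g&h_1&h_2&h_3&p&q\\
h_1&g&h_3&h_2&q&p\\
h_2&h_3&g&h_1&p&q\\
h_3&h_2&h_1&g&q&p\\
P&Q&P&Q&G&H\\
Q&P&Q&P&H&G
\end{pmatrix}
\begin{pmatrix}a_1\\a_2\\a_3\\a_4\\b_1\\b_2\end{pmatrix}.\tag{8}
$$

The matrix is $\Gamma$. Its entries are $g=3.2201$, $G=2.8039$ and

$$
\begin{aligned}
p&=5.4982-3.0209s-1.9232s^2,& h_1-g&=1.3860+0.4856s+0.8204s^2,\\
P&=5.4684+3.4679s+2.9963s^2,& h_2-g&=1.6585+0.4569s+0.7422s^2,\\
q&=4.8575-0.7468s+0.3650s^2,& h_3-g&=2.9506+0.1170s+0.1651s^2,\\
Q&=4.7691+1.5387s+1.0051s^2,& H-G&=1.1632+0.4307s+0.7078s^2.
\end{aligned}\tag{9}
$$

These decimals are rounded values of the algebraic numbers defined by (3) and (5)–(7). The rounding does not affect any inequality below. When $p<0$, the oblique stripes $a_1$ grow at the expense of $b_1$.

We introduce

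$$
\kappa=\frac{P-Q}{H-G},\quad e_1=h_1+h_3-h_2-g,\quad e_2=h_2+h_3-h_1-g,\quad e_3=h_1+h_2-h_3-g .
$$

For all $s\ge1$, (9) gives

$$
\begin{gathered}
e_1,e_2,e_3>0,\qquad P>Q>G,\qquad q>\max(g,p),\qquad p+P>0,\qquad \kappa>2,\\
pP<gG,\qquad 4pH<qG .
\end{gathered}\tag{10}
$$

The first line involves only quadratics in $s$. For the second line, $p<0$ when $s\ge1.1$, while on $[1,1.1]$ we have $p<0.555$, $P<13$, $H<5.3$ and $q>4.47$.

We next name the patterns. *Straight stripes* have only $b_1\neq0$. *Skewed stripes* have only $a_1,b_1\ne0$. As in [3], a *patchwork quilt* contains two perpendicular sets of stripes, here $b_1$ and $b_2$, in general of unequal strength. It is *twisted* if it has vertical vorticity and no vertical mirror plane.

For small $\varepsilon$, a state on the centre manifold is a twisted quilt whenever $a_1,b_1,b_2$ are of order one and $a_3,a_4$ are small. By (5), it has vertical vorticity of order $\varepsilon$ at the wave vector $k(1,-2)$. A mirror or glide symmetry would have to send $(4,0)$ to a lattice vector of length 4. Its linear part would then be one of the four reflections of the square. Each of these exchanges $\{a_1,a_2\}$ with $\{a_3,a_4\}$, so none is a symmetry.

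Let $\mathcal K$ be a compact invariant set of (8). We call the corresponding pattern *stable* if, for all small $\varepsilon$, Eqs. (1) have a compact asymptotically stable invariant set on which the intensities tend uniformly to $\mathcal K$ as $\varepsilon\to0$. No symmetry is imposed on the disturbances. The boundaries of the stability zones involve

$$
m_0=\frac pG,\qquad m_1=\frac{g+p\kappa}{P+G\kappa},\qquad m_2=\frac{p+q}{G+H}.
$$

**Theorem.** *Fix $\sigma$ and $m$ as below, and let $\varepsilon>0$ be sufficiently small.*

*(i) For $\sigma\le1$, straight stripes are stable if $m<m_0$, and skewed stripes are stable if $m_0<m<m_1$.*

*(ii) For $1/3\le\sigma\le1$ there are numbers $m_H'>m_H>m_1$, with $m_H$ determined by (12) and (14), such that (1) has a stable steady twisted quilt if $m_1<m<m_H$, and a stable standing time-periodic twisted quilt if $m_H<m<m_H'$. Among flows invariant under a half turn about the $x_3$ axis, these solutions are a hyperbolic sink and a hyperbolic attracting cycle.*

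*(iii) For $\sigma\le1/2$, put $\bar a=Gm-p$ and $\bar b=g-Pm$. The conditions $m_2<m<g/P$ and*

$$
(2Gm-p-q)\big[(P-Q)\bar a-(H-G)\bar b\big]>(H-G)\big[(h_1-g)\bar a+(q-p)\bar b\big]\tag{11}
$$

*hold on a nonempty open set of $m$. For these $m$, every steady solution of (1) in the cell is linearly unstable. There is a stable set of twisted quilts, on every orbit of which $b_1-b_2$ changes sign forever, at intervals of order $1/\varepsilon$. This set contains a standing periodic solution that is turned through a right angle after half a period.*

For example, $(m_0,m_1,m_H)$ equals $(0.198,0.247,0.256)$ at $\sigma=1$ and $(-2.937,-0.570,-0.460)$ at $\sigma=1/2$. At $\sigma=1/2$ the zone (iii) includes $0.06\le m\le0.13$.

We first show that asymptotic stability in (8) is enough. If $\mathcal K$ is asymptotically stable in the closed positive orthant, its preimage in $\mathbb C^6$ is asymptotically stable for the cubic system. The preimage then has a smooth strict Lyapunov function [14]. Between any two small positive levels, this function still decreases under the $O(\varepsilon)$ perturbation, once $\varepsilon$ is small. The maximal invariant set in a fixed small sublevel set is the required attractor.

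Flows invariant under the half turn have real $A_j$ and cannot drift. A hyperbolic sink or attracting cycle of (8) gives one of the real cubic system, with the exponents of the absent modes halved. It therefore persists as an exact steady or standing periodic solution of (1).

We begin with the steady patterns. At straight stripes, $b_1=1/G$, the rates $F$ of the absent modes are $m-p/G$, $m-q/G$ and $1-H/G$. All are negative for $m<m_0$.

Skewed stripes have $(a_1,b_1)=(\bar a,\bar b)/(gG-pP)$. They exist for $m_0<m<g/P$ and are a sink in their own plane. There $F_{b_2}=(H-G)(\kappa a_1-b_1)$, which is negative exactly when $m<m_1$. At any equilibrium with $a_1>0=a_2=a_3=a_4$ and $b_1>b_2$, subtracting $F_{a_1}=0$ gives

$$
F_{a_3}=-(h_2-g)a_1<0,\qquad F_{a_2},\,F_{a_4}<-(q-p)(b_1-b_2)<0 .
$$

This proves (i).

For an equilibrium with only $a_1,b_1,b_2$ positive, write $z_j=b_j/a_1$. The equilibrium conditions become

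$$
z_1=z_2+\kappa,\qquad \frac1{a_1}=P+G\kappa+(G+H)z_2,\qquad m=\frac{g+p\kappa+(p+q)z_2}{P+G\kappa+(G+H)z_2}.\tag{12}
$$

As $z_2$ runs from $0$ to $\infty$, $m$ runs from $m_1$ to $m_2$. Since $b_1>b_2$, the three absent modes decay.

Put $(\hat p,\hat q)=(p,q)/g$ and $(\hat P,\hat Q,\hat H)=(P,Q,H)/G$. Let $\mathbf u$ be the vector of logarithms of $(a_1,b_1,b_2)$ relative to equilibrium. After rescaling time by the equilibrium value of $a_1$,

$$
\mathbf u'=J(e^{\mathbf u}-\mathbf 1),\qquad
J=-\begin{pmatrix}1&\hat pz_1&\hat qz_2\\ \hat P&z_1&\hat Hz_2\\ \hat Q&\hat Hz_1&z_2\end{pmatrix}.
$$

Functions and products of vectors are taken componentwise. The characteristic polynomial is $\mu^3+\lambda\mu^2+c_2\mu+\delta z_1z_2$, where

$$
\lambda=1+z_1+z_2,\qquad c_2=(1-\hat p\hat P)z_1-(\hat q\hat Q-1)z_2-wz_1z_2,\qquad w=\hat H^2-1,
$$

$$
\begin{aligned}
gG^2\delta&=q(PH-GQ)+p(HQ-GP)-g(H^2-G^2)\\
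&=(H^2-G^2)(P+G\kappa)(m_2-m_1)\\
&=34.8+20.7s+41.4s^2+22.3s^3+11.2s^4-5.29s^5-0.594s^6 .
\end{aligned}
$$

The last polynomial has one change of sign and is about $258$ at $s=3$. We compare it with $8gG^2w=202.9+88.0s+149.4s^2+15.7s^3+12.9s^4$, and use $q<5.91$ and $Q<18.44$. This gives

$$
0<\delta<8w,\qquad \hat q\hat Q<14\qquad(1\le s\le3).\tag{13}
$$

In particular $m_1<m_2$.

By the Routh–Hurwitz criterion the equilibrium is a sink exactly when $\lambda c_2>\delta z_1z_2$. Put $C_0=1-\hat p\hat P>0$ and $C_1=C_0-(\hat q\hat Q-1)-w\kappa<C_0$. The boundary of stability is then

$$
(1+\kappa+2z_2)(C_0\kappa+C_1z_2-wz_2^2)-\delta z_2(\kappa+z_2)=0.\tag{14}
$$

This cubic has a positive constant term and a negative leading term. If its quadratic coefficient is nonnegative, then $2C_0>2C_1>\delta$, so its linear coefficient $(2C_0-\delta)\kappa+(1+\kappa)C_1$ is positive. By Descartes' rule it has exactly one positive root, and that root is simple. Let $m_H$ be the corresponding value in (12). The steady quilt is a sink for $m_1<m<m_H$. At $m_H$ the eigenvalues are $-\lambda$ and $\pm\mathrm i\omega$, with $\omega^2=\delta z_1z_2/\lambda$, and the complex pair crosses the imaginary axis transversally.

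We now prove that this Hopf bifurcation is forward for all $1\le s\le3$. Let $\xi,\ell$ be right and left eigenvectors of $J$ for $\mathrm i\omega$, with $\xi_1=\ell_1=1$. Let $r,\nu$ be those for $-\lambda$, with $\nu\cdot r=1$. The dot product is bilinear.

Substitute $\mathbf u=(Z\xi+Z^2\mathbf u_2+\text{c.c.})+|Z|^2\mathbf u_0+\dots$, where $Z'=\mathrm i\omega Z+cZ|Z|^2$. The terms of second and third order give

$$
\mathbf u_0=-\xi\bar\xi,\qquad \mathbf u_2=\tfrac12(2\mathrm i\omega-J)^{-1}J\xi^2,\qquad
c=\mathrm i\omega\,\frac{\ell\cdot[\bar\xi(\mathbf u_2-\frac12\xi^2)]}{\ell\cdot\xi}.
$$

In passing from $\xi^2$ to $\mathbf u_2-\frac12\xi^2$, the components along $\xi$, $\bar\xi$ and $r$ are multiplied by $0$, $-2/3$ and $-(\lambda+\mathrm i\omega)/(\lambda+2\mathrm i\omega)$. The second component contributes $-\frac23\mathrm i\omega|\ell\cdot\bar\xi^2/\ell\cdot\xi|^2$ to $c$, which is imaginary. Hence

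$$
\operatorname{Re}c=-\omega\operatorname{Im}(X_1X_2X_3),\qquad
X_1=\nu\cdot\xi^2,\quad X_2=-\ell\cdot(\bar\xi r),\quad X_3=\frac{\lambda+\mathrm i\omega}{(\lambda+2\mathrm i\omega)\,\ell\cdot\xi}.\tag{15}
$$

It suffices to show that the three arguments add up to an angle in $(0,\pi)$.

Set $M(\mu)=\mu^2+(z_1+z_2)\mu-wz_1z_2$, and

$$
B_2=z_2(\hat Q\hat H-\hat P),\qquad B_3=z_1(\hat P\hat H-\hat Q)>0,\qquad S=\omega^2+wz_1z_2 .
$$

A right eigenvector for an eigenvalue $\mu$ is $(M(\mu),\,B_2-\hat P\mu,\,B_3-\hat Q\mu)$. We take $r$ to be this vector at $\mu=-\lambda$. With $M=M(\mathrm i\omega)=-S+\mathrm i\omega(z_1+z_2)$,

$$
\xi_2=\frac{B_2-\mathrm i\hat P\omega}M,\qquad \xi_3=\frac{B_3-\mathrm i\hat Q\omega}M,\qquad
\ell_3=-\frac{z_2[z_1(\hat q-\hat p\hat H)+\mathrm i\hat q\omega]}M .
$$

From $z_1-z_2=\kappa$, $\hat P-\hat Q=\kappa(\hat H-1)$ and $\hat P>\hat Q>1$ we obtain

$$
\begin{gathered}
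B_3-B_2>(\hat P-\hat Q)(z_1+z_2),\qquad -wz_1z_2<B_2<\frac{\hat Pwz_1z_2}{z_1+z_2},\\
r_1<\lambda<r_2,\qquad r_3-r_2=(\hat H-1)(\hat Pz_1-\hat Qz_2-\kappa)>0 .
\end{gathered}\tag{16}
$$

Define four acute angles by

$$
\tan\psi=\frac S{\omega(z_1+z_2)},\quad \tan\psi_0=\frac{2\omega}\lambda,\quad \tan\chi=\frac{\hat Q\omega}{B_3},\quad \tan\chi_0=\frac{\hat q\omega}{z_1(\hat q-\hat p\hat H)} .
$$

The diagonal entries of a simple spectral projector are the principal minors of $\mu-J$ divided by the derivative of the characteristic polynomial. Thus $1/\ell\cdot\xi=M/[2\mathrm i\omega(\lambda+\mathrm i\omega)]$, and $\arg X_3=\psi-\psi_0$. This angle is positive, since (13) and $(\lambda-4)^2\ge0$ give

$$
\tan\psi=\omega\,\frac{1+w\lambda/\delta}{\lambda-1}>\omega\,\frac{1+\lambda/8}{\lambda-1}\ge\frac{2\omega}\lambda .
$$

Next, $\ell\cdot\bar\xi=0$ gives $X_2=(r_2-r_1)+(r_3-r_2)(-\ell_3\bar\xi_3)$. Since $\arg(-\ell_3\bar\xi_3)=\chi+\chi_0$, it follows from (16) that $0<\arg X_2<\chi+\chi_0$.

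For $X_1$, the projector formula together with (10) and (13) gives

$$
\begin{aligned}
(\lambda^2+\omega^2)r_2\nu_2&=(z_1+z_2)(1+z_1)-\hat q\hat Qz_2>2z_2^2-6z_2+6>0,\\
(\lambda^2+\omega^2)r_3\nu_3&=(z_1+z_2)(1+z_2)-\hat p\hat Pz_1>0 .
\end{aligned}
$$

So $\nu_2,\nu_3>0$. By (16),

$$
\begin{aligned}
|M|^2\operatorname{Im}\xi_2&=\omega[\hat PS-B_2(z_1+z_2)]>0,\\
|M|^2\operatorname{Re}(\xi_2-\xi_3)&=(B_3-B_2)S-(\hat P-\hat Q)(z_1+z_2)\omega^2>0,\\
|M|^2\operatorname{Im}(\xi_2\bar\xi_3)&=\omega(\hat QB_2-\hat PB_3)<0,\\
|M|^2\operatorname{Re}[(\xi_2-1)\bar\xi_3]&=(B_2+S)B_3+\hat Q\omega^2(\hat P+z_1+z_2)>0 .
\end{aligned}
$$

The relation $\nu\cdot\xi=0$ now shows that $\operatorname{Im}\xi_3<0$. Hence $\arg(-\xi_3)=\pi/2-\psi-\chi$ lies in $(0,\pi/2)$. The same relation gives

$$
\operatorname{Im}X_1=2\nu_2\operatorname{Im}\xi_2\,\operatorname{Re}(\xi_2-\xi_3)>0,\qquad
\operatorname{Im}\frac{X_1}{\xi_3^2}=2\nu_2\operatorname{Im}\frac{\xi_2}{\xi_3}\,\operatorname{Re}\frac{\xi_2-1}{\xi_3}<0 .
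$$

Therefore $0<\arg X_1<\pi-2\psi-2\chi$.

The sum of the three arguments is thus positive and less than $\pi-\chi-(\psi+\psi_0-\chi_0)$. By (10) and $\lambda<3z_1$, we have $\tan\chi_0<4\omega/3z_1<2\tan\psi_0$. Hence $\chi_0<2\psi_0<\psi+\psi_0$, and the sum is less than $\pi$. So $\operatorname{Re}c<0$ in (15), and Hopf's theorem gives a hyperbolic attracting cycle for $m$ slightly above $m_H$. This proves (ii).

We turn to the alternating quilts, and assume $s\ge2$. Then (9) gives $-2(p+q)>H-G$ and $P-Q>2(h_1-g)$. These imply (11) at $m=g/P$, where $\bar b=0$, and hence also just below that value. As $m_2<0$, the zone (iii) is not empty.

Throughout this zone, $m>m_2$ and $p+q<0$ give $2Gm>p+q$. So $\bar a,\bar b>0$, and (11) forces $\kappa\bar a>\bar b$, that is, $m>m_1$. We use two facts about the equilibria of (8) for $m<g/P$.

(a) If $b_1=b_2=0$, then $g\sum a_j\le\max(m,0)$. Hence $F_{b_1},F_{b_2}\ge1-P\sum a_j>0$.

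(b) If $b_1>0=b_2$, then $a_2=a_4=0$. Indeed $P\sum a_j+Gb_1\ge1$ and $qP>gG$, so $F_{a_2},F_{a_4}\le m-g\sum a_j-qb_1<0$. Likewise $b_2>0=b_1$ implies $a_1=a_3=0$.

Consider the invariant face $a_3=a_4=0$. Its orbits enter a common bounded set. This follows by differentiating $g\sum a_j+G\sum b_j$, because $\Gamma_{ij}+\Gamma_{ji}>0$.

We apply Jansen's theorem [15,16]. It says that such a Lotka–Volterra system is permanent if some combination of the rates, with positive weights, is positive at every boundary equilibrium. Permanence means that all interior orbits eventually stay in one compact subset of the interior. Take $\Lambda=\eta(F_{a_1}+F_{a_2})+F_{b_1}+F_{b_2}$, where by (11) we may choose

$$
\frac{H-G}{2Gm-p-q}<\eta<\frac{(P-Q)\bar a-(H-G)\bar b}{(h_1-g)\bar a+(q-p)\bar b}.
$$

By (b), (12) and $m>\max(m_1,m_2)$, the following list contains all boundary equilibria, up to a quarter turn.

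| modes present | value of $\Lambda$ |
|---|---|
| none | $2(\eta m+1)$ |
| $a_1$ | $2-(P+Q)a_1-\eta(h_1-g)a_1$ |
| $a_1,a_2$ | $F_{b_1}+F_{b_2}$ |
| $b_1$ | $[\eta(2Gm-p-q)-(H-G)]/G$ |
| $b_1,b_2$ | $2\eta(m-m_2)$ |
| $a_1,b_1$ | $(P-Q)a_1-(H-G)b_1-\eta[(h_1-g)a_1+(q-p)b_1]$ |

The last three entries are positive by the choice of $\eta$ and $m$, and the third is positive by (a). The second is positive because $Pa_1<1$ and $\eta(h_1-g)<P-Q$. At the lower bound for $\eta$ we have $\eta m+1=(G+H)(m-m_2)/(2Gm-p-q)>0$. Choosing $\eta$ close to that bound makes the first entry positive too. The face is therefore permanent.

In its interior put $\alpha=\ln(a_1/a_2)$ and $\beta=\ln(b_1/b_2)$. Then

$$
\begin{aligned}
g\alpha'&=(h_1-g)(a_1-a_2)+(q-p)(b_1-b_2),\\
G\beta'&=-(P-Q)(a_1-a_2)+(H-G)(b_1-b_2).
\end{aligned}\tag{17}
$$

On the invariant plane $\Sigma=\{\alpha=\beta=0\}$ we have a self-limited predator–prey system, since $p+q<0<P+Q$. It has a positive equilibrium $(a_*,b_*)$, because $m_2<m<(g+h_1)/(P+Q)$. By Volterra's Lyapunov function, this equilibrium attracts all of $\Sigma$.

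Equation (17) has the form $(\alpha,\beta)'=\mathcal M(\alpha,\beta)$, with a matrix $\mathcal M$ that depends continuously on the state. At the equilibrium, $\mathcal M$ has positive trace and positive determinant. So there is a positive definite quadratic form $\mathcal V(\alpha,\beta)$ with $\mathcal V'\ge\phi\mathcal V$, where $\phi$ is continuous and is positive at the equilibrium. The time average of $\phi$ is then positive along every orbit in $\Sigma$. By the theorem on average Lyapunov functions [16,17], $\Sigma$ is a uniform repeller: all other interior orbits eventually keep a fixed distance from it. The flow on the interior of the face with $\Sigma$ removed therefore has a compact global attractor $\mathcal K$.

The set $\mathcal K$ also attracts transversally to the face. On $\mathcal K$ the logarithms of the four intensities are bounded, so the time averages of their rates tend uniformly to zero. The $4\times4$ interaction matrix is invertible, since its symmetric and antisymmetric blocks have positive determinants. So the averages of $a_1$ and $a_2$ tend uniformly to $a_*$. On the face,

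$$
F_{a_3}-F_{a_1}=-(h_2-g)a_1-(h_3-h_1)a_2 .
$$

The average of $F_{a_3}$ therefore tends to $-e_2a_*<0$, and so does that of $F_{a_4}$. Over a fixed long time, $a_3$ and $a_4$ are at least halved along every orbit starting near $\mathcal K$. Hence $\mathcal K$ is asymptotically stable for (8), and it gives a stable set of twisted quilts.

The alternation follows from the signs in (17). On $\alpha=0$, $\alpha'$ has the sign of $\beta$. On $\beta=0$, $\beta'$ has the sign of $-\alpha$. Thus the axes of the $(\alpha,\beta)$ plane are crossed transversally and clockwise. On a compact set disjoint from $\Sigma$, $|\alpha|$ grows at a rate bounded below where $\alpha\beta>0$, and $|\beta|$ does so where $\alpha\beta<0$. Every quadrant is therefore left within a bounded time. These strict inequalities survive the $O(\varepsilon)$ perturbation near $\mathcal K$, whatever the phases of the $A_j$. This proves the alternation for (1).

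To find the periodic solution, we restrict to real amplitudes. Follow an orbit from $\{\alpha=0,\beta>0\}$ to $\{\alpha=0,\beta<0\}$ and then apply the quarter turn. Call this map $\Pi$. Within the face, the section is $\mathbb R^3$ in the coordinates $(\ln a_1,\ln b_1,\ln\beta)$. The amplitudes of the modes $a_3,a_4$ supply two more coordinates.

Horn's theorem [18] concerns convex sets $S_0\subset S_1\subset S_2$, with $S_0,S_2$ compact and $S_1$ open in $S_2$. It says that a continuous map $\Pi$ on $S_2$ has a fixed point in $S_0$ if, for some $n$,

$$
\Pi^jS_1\subset S_2\quad(1\le j<n),\qquad \Pi^jS_1\subset S_0\quad(n\le j<2n).
$$

Choose three nested balls in $\mathbb R^3$. The first contains the section of $\mathcal K$ in its interior. The third contains all iterates of the closure of the second in its interior. Multiply them by small nested discs in the two extra coordinates, with the middle disc much smaller than the outer one. Since $\mathcal K$ is asymptotically stable, Horn's inclusions hold with a positive margin for large $n$. They involve only finitely many iterates, so they persist for small $\varepsilon$. For large $n$ the fixed point lies in the trapping neighbourhood of $\mathcal K$, and its orbit belongs to the attractor. This is the periodic solution in (iii).

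It remains to show that all steady flows are unstable. We first check that every equilibrium of (8) has an eigenvalue with positive real part. By (a), we may assume that some $b_j$ is positive. There are four cases, according to which $a_j$ are present.

*At most one.* By (b) and (12), the state is straight stripes, skewed stripes, or the squares $b_1=b_2$. These are unstable because $m>m_0$, $m>m_1$ and $H>G$, respectively.

*The pair $a_1,a_3$, the pair $a_2,a_4$, or all four.* We have

$$
F_{a_1}-F_{a_3}=(h_2-g)(a_1-a_3)+(h_3-h_1)(a_2-a_4),
$$

and a symmetric formula for $F_{a_2}-F_{a_4}$. The determinant of this system is $e_2e_3>0$. In each case it follows that $a_1=a_3$ and $a_2=a_4$. The linearization in the differences of the modes present has positive trace.

*One with an odd index and one with an even index.* Both $b_j$ are present, by (b). Equation (17) applies, possibly with $h_3$ in place of $h_1$. It forces $\alpha=\beta=0$, and its linearization has positive trace.

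*Three.* Both $b_j$ are again present. The symmetries of the square split $\Gamma$ into two eigenvalues $-e_2,-e_3$ and two $2\times2$ blocks. With $e_0=g+h_1+h_2+h_3$, these blocks have determinants

$$
\Delta_0=e_0(G+H)-2(p+q)(P+Q)>0,\qquad \Delta_1=e_1(H-G)+2(q-p)(P-Q)>0 .
$$

The principal minor obtained by deleting one $a_j$ is $\det\Gamma$ times a diagonal entry of $\Gamma^{-1}$. It equals

$$
\frac{\Delta_0\Delta_1e_2e_3}4\Big[\frac{G+H}{\Delta_0}-\frac{H-G}{\Delta_1}-\frac1{e_2}-\frac1{e_3}\Big].
$$

This is negative, since $(G+H)/\Delta_0<1/e_0<1/e_2$. The characteristic polynomial of the five-mode Jacobian is therefore negative at zero, and it has a positive root.

Now take any sequence of steady solutions of (1) with $\varepsilon\to0$. The maximum principle bounds $\theta$, and the energy estimate and elliptic regularity then give compactness. A limit is a steady solution at the point (3). The linear operator is nonpositive there, so the energy identity places the limit in the span of the critical modes. The horizontal average of the heat equation then gives $\sum|A_j|^2/D_j=0$, so the limit is zero.

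The solutions thus lie on the centre manifold for small $\varepsilon$. Multiplying (4) by $\bar A_i$, summing, and using $\Gamma_{ij}+\Gamma_{ji}>0$ gives $|A|^2=O(\varepsilon)$. After rescaling, a subsequence converges to an equilibrium of the cubic system, whose unstable eigenvalue persists. Hence no such sequence can consist of solutions without an unstable eigenvalue. This completes the proof of the theorem. ∎

We have shown that the two main phenomena of the model of [3] occur in the Boussinesq equations themselves: stable twisted quilts on a square lattice, and a point where the stability zones of four structures meet. They occur over whole intervals of the Prandtl number, and arbitrarily close to the onset of convection in the cell. The mechanism is the vertical vorticity (5) generated by stripes of unequal wavelength.

Our cell and sequence of transitions differ from those of [3], so the theorem does not test the location $\sigma\approx1.57$, at $11.2$ times the critical Rayleigh number, reported there. It gives no explicit bound on $\varepsilon$. Without the half-turn symmetry, the relative phases of the stripes may drift slowly on the attractors, although the pattern remains a twisted quilt of the same handedness. In zone (iii) the attractor is proved to be stable, but we do not know whether the periodic solution inside it is itself attracting.

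---

[1] A. Schlüter, D. Lortz and F. Busse, J. Fluid Mech. **23**, 129 (1965).

[2] M. Roberts, J. W. Swift and D. H. Wagner, Contemp. Math. **56**, 283 (1986).

[3] A. Das, K. Kumar and N. Ganesh, *A model for interacting instabilities and texture dynamics of patterns*, arXiv:nlin/0012026.

[4] A. Das, U. Ghosal and K. Kumar, *Asymmetric squares as standing waves in Rayleigh–Bénard convection*, arXiv:nlin/0001014.

[5] P. Pal and K. Kumar, arXiv:nlin/0103056; P. K. Mishra, P. Wahi and M. K. Verma, arXiv:0912.0918.

[6] A. Demircan and N. Seehafer, Europhys. Lett. **53**, 202 (2001).

[7] O. Podvigina and P. Ashwin, Physica D **234**, 23 (2007).

[8] F. H. Busse and K. E. Heikes, Science **208**, 173 (1980).

[9] E. D. Siggia and A. Zippelius, Phys. Rev. Lett. **47**, 835 (1981).

[10] F. H. Busse and E. W. Bolton, J. Fluid Mech. **146**, 115 (1984).

[11] F. H. Busse, M. Kropp and M. Zaks, Physica D **61**, 94 (1992).

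[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Ch. 6.

[13] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chs. 2 and 5.

[14] F. W. Wilson, Trans. Amer. Math. Soc. **139**, 413 (1969).

[15] W. Jansen, J. Math. Biol. **25**, 411 (1987).

[16] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998), Chs. 12 and 13.

[17] V. Hutson, Monatsh. Math. **98**, 267 (1984).

[18] W. A. Horn, Trans. Amer. Math. Soc. **149**, 391 (1970).
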